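\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{G}}

\title{The double locus of a Type III degeneration of $K3$ surfaces}
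\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R. Laza \cite{laza} recovered Thurston's lattice invariant of a non-negatively curved triangulation of $S^2$ from a Type III $K3$ surface in minus-one-form. He asked for an extension to the other Type III surfaces, and for an arithmetic interpretation of the elementary modifications. In this paper, we remove the minus-one hypothesis. The class of the double locus is a vector in a lattice determined by the monodromy, and we prove that its orbit is a complete invariant of every projective Type III surface. This fails without projectivity. The elementary modifications act on a lift of the vector by reflections. They are the edges of a $\mathrm{CAT}(0)$ cube complex whose vertices account for all Type III surfaces, projective or not.
\end{abstract}
\maketitle

\section*{Introduction}
The discrete data of a Type III degeneration of $K3$ surfaces is the deformation type of its central fiber $X$. It includes a triangulation of $S^2$ (the dual complex), the self-intersection numbers of the double curves, and the deformation types of the components. If $X$ is in minus-one-form, only the triangulation remains, and all its vertices have degree at most $6$. Thurston \cite{thurston} classified these triangulations by the orbits of vectors in an Eisenstein lattice, and Laza \cite[Thms. 6.1 and 7.1]{laza} located Thurston's vector in the cohomology of $X$. Namely, the monodromy gives a vector $\delta$ in $M=E_8^{\oplus2}\oplus U^{\oplus2}$, the anticanonical classes of the components glue to a polarization $h\in\delta^\perp$, and $\delta$ and $h$ lie on an Eisenstein line generated by Thurston's vector. At the end of his introduction, Laza asks whether this classification extends beyond the minus-one-form, and what the elementary modifications mean arithmetically.

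\smallskip

By Friedman--Scattone \cite{fs}, the orbit of $\delta$ determines $X$ up to deformations \emph{and} elementary modifications; Alexeev--Engel \cite{ae} proved a version in families. The vector $\delta$ can be read off from an integral affine structure on the dual complex \cite{ef,aet}. Much less is known about telling apart the surfaces with a given $\delta$. The projective ones correspond to orbits of chambers in the Mori fan of Gross--Hacking--Keel--Siebert \cite{ghks}. For surfaces with two triple points, Hulek--Liese \cite{hl} enumerated the $588$ orbits by means of graphs of curves, and Hulek--Lehn \cite{hlehn} computed the effect of the modifications on the Picard groups. We know of no earlier complete invariant of Thurston's kind outside the minus-one-form.

\smallskip

Our starting point is that the class $h$ makes sense for every Type III surface, although it is no longer Cartier. If $X$ has $n$ components and $t$ triple points, $h$ is a vector of square $3t$ in the unimodular lattice $H$ given by the cohomology of the normalization. An elementary modification of type I reflects $h$ in a vector of square $-1$, and one of type II reflects it in two orthogonal such vectors (Prop. \ref{propflop}). On the lattice $L\subset H$ of numerically Cartier classes, $\frac12h$ defines an integral linear form $w$, the \emph{class of the double locus}. The lattices $L$ of all the surfaces with monodromy vector $\delta$ can be identified with a single lattice $L_\delta$, an extension of $\delta^\perp$ by $\bZ^{n-1}$. The identification is canonical up to the group $G_\delta$ of isometries of $M$ that fix $\delta$ and a Weyl chamber in $\delta^\perp$.

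Our main result (Thm. \ref{mainthm}) is that \emph{the $G_\delta$-orbit of $w\in L_\delta^*$ is a complete invariant of a projective Type III surface}. It even separates such a surface from all the non-projective ones. The minus-one-forms are the special case in which $2w$ comes from a vector of square $3t$ in $\delta^\perp$. For them we recover the completeness of the invariant of Laza and Thurston, without using the Eisenstein structure (Cor. \ref{corminus}).

\smallskip

The second result (Thm. \ref{thmcube}) needs no projectivity and determines all the relations among elementary modifications. The marked Type III surfaces with a given $\delta$ are the vertices of a $\mathrm{CAT}(0)$ cube complex, whose edges are the modifications. In particular, the shortest sequence of modifications between two of them is unique, up to commuting flops of disjoint curves. It also follows that the Mori fan is the normal fan of the convex hull of the vectors $w$ of the projective surfaces (Cor. \ref{cormori}).

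\smallskip

It is natural to hope that $w$ is a complete invariant of all Type III surfaces. We disprove this. Already for $t=8$ there are two inequivalent non-projective surfaces with the same $w$, and for large $t$ there are arbitrarily many (Thm. \ref{thmsharp}). A complete invariant valid in all cases is obtained by keeping the individual double curves and components in $H$, instead of only the sum $h$ (Thm. \ref{thmall}).

\smallskip

Several ideas come from elsewhere. Making a divisor nef by elementary modifications is the method of Shepherd-Barron \cite{sb}. The monotonicity of $w$ under flops is modeled on that of $c_2$ for Calabi--Yau threefolds (see e.g. \cite{wilson}) and on the secondary polytope of \cite{gkz}. The cube complex has a planar precedent in the flip graphs of lattice triangulations \cite{eppstein,cmss}; for other cube complexes in birational geometry, see \cite{lu}.

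\smallskip

The paper is organized as follows. Section \ref{sectlattices} introduces the lattices and the class $w$, and section \ref{sectflops} computes the effect of a modification. In section \ref{sectmodels} we construct $L_\delta$ and the action of $G_\delta$. The main theorem is proved in section \ref{sectmain}, and the cube complex is studied in section \ref{sectcube}. Section \ref{sectnonproj} deals with the non-projective surfaces.

\smallskip

In one respect our classification is less explicit than Thurston's. The action of $G_\delta$ on $L_\delta$ extends the standard action on $\delta^\perp$, but we construct it from the Torelli theorem and have no closed formula for it. Likewise, the vectors $w$ that occur are described as the results of successive reflections, and not by equations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lattices associated to a Type III $K3$ surface}\label{sectlattices}
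A \emph{Type III surface} is a compact normal crossing surface $X$ with the following properties. Its normalization $\tX$ is a disjoint union of rational surfaces $V_1,\dots,V_n$, and the preimage $D_i\subset V_i$ of the double locus is an anticanonical cycle. The dual complex $T$ is a triangulation of $S^2$, in which loops, multiple edges and self-folded triangles are allowed. Each edge $e$ of $T$ gives a double curve $D_e$, covered by two \emph{boundary curves} $D_e^\pm\subset\tX$, and
\begin{equation}\label{triple}
(D_e^+)^2+(D_e^-)^2=\begin{cases}-2&\text{if $D_e$ is smooth,}\\ 0&\text{if $D_e$ is nodal.}\end{cases}
\end{equation}
The surface is in \emph{minus-one-form} if all boundary curves have square $-1$, except for the nodal ones, which have square $1$.

\begin{notation}
The number of triple points is $t=2n-4$. All our surfaces are \emph{oriented}, i.e. an orientation of $T$ is fixed. The \emph{type} of $X$ is its class under locally trivial deformations and orientation-preserving isomorphisms. A type is \emph{projective} if it contains a projective surface.
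\end{notation}

By adjunction, an irreducible curve of negative square on $V_i$ that is not a boundary curve is either a $(-1)$-curve meeting $D_i$ once, or a $(-2)$-curve disjoint from $D_i$. We call such curves \emph{interior}.

\subsection{The cohomology of the normalization}
Let $H_i=H^2(V_i,\bZ)$. The lattice $H=\oplus H_i$ is unimodular of signature $(n,3n+12)$. Put
$$L=\{x\in H\mid x\cdot D_e^+=x\cdot D_e^-\text{ for all }e\}.$$
Every curve $C\subset X$ defines a linear form $[C]\in L^*$. For integers $a_1,\dots,a_n$, let $\sum a_i\xi_i\in L$ be the class whose component on $V_i$ is
\begin{equation}\label{eqxi}
\sum (a_j-a_i)D_{ij},
\end{equation}
where $D_{ij}$ runs over the boundary curves of $V_i$, and $V_j$ is the component on the other side of $D_{ij}$. In a smoothing, $\xi_i$ is the class of the $i$-th component of the central fiber. The $\xi_i$ span a primitive sublattice $K$ of rank $n-1$. It is the radical of $L$, and $\Lb=L/K$ has signature $(1,18)$ (see \cite{fs}, \cite[\S3]{laza}, \cite[\S3.3]{ae}). We write $\bar x$ for the image of $x\in L$ in $\Lb$. The zero class counts as effective.

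\begin{lemma}\label{lemmamax}
If $\xi\in K$ is non-zero, then there is a component on which $-\xi$ is effective and non-zero.
\end{lemma}
\begin{proof}
Write $\xi=\sum a_i\xi_i$. Since $T$ is connected, some vertex at which $a$ is maximal has a neighbor at which it is not. Apply (\ref{eqxi}) to that vertex.
\end{proof}

\subsection{The class of the double locus}
\begin{definition}
The \emph{anticanonical vector} and the \emph{class of the double locus} of $X$ are
$$h=-\sum_iK_{V_i}=\sum_e(D_e^++D_e^-)\in H\quad\text{and}\quad w=\sum_e[D_e]\in L^*.$$
\end{definition}
Thus $h\cdot x=2w(x)$ for $x\in L$, and $h^2=\sum(10-\operatorname{rank}H_i)=6n-12=3t$. The minus-one-form can be recognized from $w$.

\begin{proposition}\label{propminus}
The following are equivalent:
\begin{itemize}
\item[i)] $X$ is in minus-one-form;
\item[ii)] $h\in L$;
\item[iii)] $w$ vanishes on $K$, and $2w\in\Lb^*$ has square $3t$.
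\end{itemize}
If they hold, then $2w=\bar h$.
\end{proposition}
\begin{proof}
Adjunction and (\ref{triple}) give $h\cdot D_e^++h\cdot D_e^-=2$. So $h\in L$ if and only if $h$ has degree $1$ on every boundary curve, which is i). Clearly ii) implies iii) and $2w=\bar h$. Assume iii), so that $h\perp K$. Over $\bQ$ we have $K^\perp/K=\Lb\oplus(L^\perp/K)$. This space has only one positive direction, so $L^\perp/K$ is negative definite. The first component of $h$ is $2w$, which has the same square as $h$. Hence the second component vanishes, and $h\in L$.
\end{proof}

\subsection{Split surfaces and their smoothings}
A \emph{smoothing} of $X$ is a proper map $\calX\to\Delta$ to a disc, with central fiber $X$, such that $\calX$ is smooth, $K_\calX$ is trivial, and the other fibers $X_s$ are $K3$ surfaces. We shrink $\Delta$ whenever convenient. The surface $X$ is \emph{split} if $\Pic\,X\to L$ is onto, and a smoothing is \emph{split} if $\Pic\,\calX\to L$ is onto. In the latter case $\Pic\,\calX=L$. We use three known facts.

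\begin{itemize}
\item[(A)] (\cite[Thms. 0.5, 0.6 and (4.13)]{fs}, \cite{mm}.) For any smoothing, the orientation gives a primitive isotropic vector $\gamma\in\Lambda=H^2(X_s,\bZ)$, with $\gamma^\perp/\gamma\cong M$. The logarithm of the monodromy is $x\mapsto(x\cdot\gamma)\delta-(x\cdot\delta)\gamma$, for a \emph{monodromy vector} $\delta\in\gamma^\perp/\gamma$ of square $t$. Specialization identifies $\Lb$ with $\delta^\perp$. Every vector of positive square in $M$ occurs as a monodromy vector, and it occurs for a surface in minus-one-form.
\item[(B)] (\cite[Lemma 2.11]{hl}.) Every type contains a split surface, unique up to isomorphism. The isomorphism comes from the Torelli theorem for the components \cite[Thm. 1.8]{ghk}, and so respects the oriented dual complex.
\item[(C)] (\cite[Thm. 5.10]{friedman}, \cite[Lemma 5.5]{fs}, \cite[Lemma 4.3]{hk}.) A split surface has a split smoothing, unique up to reparametrizing the disc.
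\end{itemize}

The very general fiber of a split smoothing has Picard lattice $\Lb$. Its ample cone is a \emph{Weyl chamber}, i.e. a chamber for the reflections in the $(-2)$-vectors of $\Lb$. Very ampleness on the fibers is a Zariski open condition on $\Delta$, so each integral class in this chamber is ample on all the fibers over a small punctured disc.

\begin{lemma}\label{lemmaproj}
A type is projective if and only if its split member is projective, and then so is the split smoothing. Types in minus-one-form are projective.
\end{lemma}
\begin{proof}
Transport an ample class from some member to the split member. On each $V_i$ we get a class in the interior of the generic ample cone. This cone is invariant under deformations and under the reflections in interior $(-2)$-curves, and the ample cone is a chamber in it for these reflections \cite[Lemmas 2.13 and 2.15]{ghk}. The interior $(-2)$-curves belong to $L$. So after a small perturbation in $L_\bQ$ and finitely many reflections, we get a class in $L_\bQ$ that is ample on every component. A multiple extends to the split smoothing.

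In minus-one-form, $h\in L$ is nef and big on each component, and has degree $0$ only on the interior $(-2)$-curves. These form a negative definite configuration. Adding a small combination of them to $h$ gives an ample class.
\end{proof}

\begin{lemma}\label{lemmapos}
Let $\calX$ be a split smoothing, and let $r\in L$ be non-zero and effective on every $V_i$, with $r^2\ge-2$. Then $\bar r$ is effective and non-zero on the very general fiber.
\end{lemma}
\begin{proof}
By Riemann--Roch, it suffices to show that $-\bar r$ is not effective there. If it is, the line bundle $-r$ has a non-zero section on $\calX$. So $-r=Z+\xi$, where $\xi\in K$ and $Z$ is an effective divisor containing no component of $X$. Then $-\xi=r+Z$ is non-zero and effective on every $V_i$. This contradicts Lemma \ref{lemmamax}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary modifications as reflections}\label{sectflops}
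Let $\calX$ be a split smoothing of $X$. A \emph{flopping curve} $C\subset X$ is either the image of an interior $(-1)$-curve, or a smooth double curve $D_e$ with $(D_e^+)^2=(D_e^-)^2=-1$. We put $m=1$ in the first case and $m=2$ in the second. Thus $C$ is covered by $m$ disjoint $(-1)$-curves $E_1,\dots,E_m\subset\tX$.

The normal bundle of $C$ in $\calX$ has type $(-1,-1)$. Its flop $\calX^+$ is a smoothing of a Type III surface $X^+$, and contains a flopping curve $C^+$ with the same $m$. This is the \emph{elementary modification} of type I if $m=1$, and of type II if $m=2$ (see \cite{fm}). For a vector $E$ of square $-1$, let $s_E(x)=x+2(x\cdot E)E$ be the reflection in $E$.

\begin{proposition}\label{propflop}
The smoothing $\calX^+$ is split. The strict transform $L\to L^+$ extends to an isometry $\iota:H\to H^+$ such that
$$\iota^{-1}(h^+)=s_{E_1}\cdots s_{E_m}(h).$$
Identifying $L$ with $L^+$, we have $[C^+]=-[C]$ and
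\begin{equation}\label{eqjump}
w^+=w+m[C].
\end{equation}
\end{proposition}
\begin{proof}
Let $p$ and $p^+$ be the contractions of the blow-up of $C$ to $\calX$ and $\calX^+$, and let $F$ be the exceptional divisor. The preimage of $C$ in $\tX$ consists of the $E_a$ and of $m$ isolated points, at which $C$ crosses another branch of $X$ transversally. Blowing up these points gives the normalization $\widehat X$ of the strict transform of $X$, with new exceptional curves $E_1^+,\dots,E_m^+$. Contracting the $E_a$ in $\widehat X$ gives $\tX^+$, and $F$ pulls back to $\sum(E_a+E_a^+)$.

Let $H_0\subset H^2(\widehat X,\bZ)$ be the orthogonal complement of all the $E_a$ and $E_a^+$. Then
$$H=H_0\oplus\bigoplus\bZ E_a,\qquad H^+=H_0\oplus\bigoplus\bZ E_a^+.$$
Define $\iota$ to be the identity on $H_0$, with $\iota(E_a)=-E_a^+$.

Let $x\in L$ have degree $d$ on $C$, so that $x=x_0-d\sum E_a$ with $x_0\in H_0$. Its strict transform satisfies $(p^+)^*x^+=p^*x+dF$. Restricting to $\widehat X$ gives $x^+=x_0+d\sum E_a^+=\iota(x)$, and so $x^+\cdot C^+=-d$. The sublattice $\iota(L)\subset L^+$ is primitive and of full rank, hence equal to $L^+$. Thus $\calX^+$ is split.

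By the formula for the canonical class of a blow-up, $h=h_0-\sum E_a$ and $h^+=h_0-\sum E_a^+$, with the same $h_0\in H_0$. Hence
$$\iota^{-1}(h^+)=h+2\sum E_a=s_{E_1}\cdots s_{E_m}(h).$$
Pairing with $x$ gives $2w^+(x)=2w(x)+2md$.
\end{proof}

For $t=2$, the effect of a flop on line bundles was computed in \cite{hlehn}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lattice associated to a monodromy vector}\label{sectmodels}
Fix $\delta=k\delta_0\in M$, with $\delta_0$ primitive, $k\ge1$ and $\delta^2=t>0$. Fix a Weyl chamber $\calA$ in a positive cone of $\delta^\perp$, and put
$$G_\delta=\{g\in O(M)\mid g\delta=\delta,\ g\calA=\calA\}.$$
A \emph{marking} of a split smoothing is an isometry $\gamma^\perp/\gamma\to M$ that takes the monodromy vector to $\delta$ and the ample cone of the very general fiber to $\calA$. The group $O(M)$ is transitive on the pairs $(\delta,\calA)$ with given $t$ and $k$. So markings exist as soon as these two integers agree, and we then say that the type of $X$ \emph{belongs to} $\delta$.

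We choose a reference family. Take a marked split smoothing with monodromy vector $\delta_0$. Let $\calY$ be its base change of order $k$, resolved by the standard subdivision of the triangles \cite{friedmanbase}. It is a marked smoothing with monodromy vector $\delta$. It is split, since its line bundles give all of $K$ and, by pull-back, all of $\Lb$.

The deck group $\mu_k$ acts regularly on $\calY$, and trivially on the dual complex. It acts trivially on the old components. The new components are toric, and $\mu_k$ preserves their boundary curves, which generate their cohomology. Hence $\mu_k$ acts trivially on the lattice $H$ of $\calY$.

\begin{definition}
A \emph{model} is a split smoothing $\calX$ together with a bimeromorphic map to $\calY$ over $\Delta$ that is biholomorphic over $\Delta^*$. Two models are equal if the induced map between them is an isomorphism. We denote by $\tG$ the group of bimeromorphic self-maps of $\calY$ that cover an automorphism of the germ $(\Delta,0)$, are biholomorphic over $\Delta^*$, and fix $\gamma$.
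\end{definition}

A model inherits an orientation and a marking from $\calY$. The group $\tG$ permutes the models and maps to $G_\delta$. The next statement is a form of the results of \cite{fs} that keeps track of the markings (compare \cite{ghks,hl} for projective models).

\begin{proposition}\label{propmodels}\leavevmode
\begin{itemize}
\item[i)] After reparametrizing the disc, every marked split smoothing is a model, compatibly with its orientation and marking.
\item[ii)] Any two models are isomorphic in codimension one. Hence their lattices $L$ are identified with a single lattice $L_\delta$, on which $\tG$ acts.
\item[iii)] The map $\tG\to G_\delta$ is onto, with kernel $\mu_k$. Hence $G_\delta$ acts on $L_\delta$.
\item[iv)] The types belonging to $\delta$ are in bijection with the $\tG$-orbits of models.
\end{itemize}
\end{proposition}
\begin{proof}
i) Let $\calX$ be a marked split smoothing. The image $P$ of $\Pic\,\calX$ in $\Lambda$ lies in $\gamma^\perp$ and maps isomorphically onto $\delta^\perp\subset M$. Since $\delta^\perp$ is primitive and $M$ is unimodular, there is an isotropic $\gamma'\in P^\perp$ with $\gamma\cdot\gamma'=1$. This gives a decomposition $\Lambda=\langle\gamma,\gamma'\rangle\oplus M$ in which $P=\delta^\perp$. The period of $X_s$ is orthogonal to $P$, so it has the form
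$$\gamma'+\tau\delta_0-\tfrac12\tau^2\delta_0^2\,\gamma.$$
The monodromy acts by $\tau\mapsto\tau+k$. By the nilpotent orbit theorem, $\exp(2\pi i\tau/k)$ is a coordinate on $\Delta$.

Use these coordinates for both $\calX$ and $\calY$. The two decompositions of $\Lambda$ then identify the variations of Hodge structure. Choose a class in $\calA$ that is very ample on all the fibers of both families over a small $\Delta^*$. The Torelli theorem gives an isomorphism of the families over $\Delta^*$, induced by projective transformations between the two embeddings. The space of all such transformations is Zariski locally closed in a projective bundle over $\Delta$, and finite over $\Delta^*$. So our section of it extends meromorphically over $0$, and the isomorphism is bimeromorphic on the total spaces.

ii) A bimeromorphic map of manifolds pulls back holomorphic forms to holomorphic forms. Applying this in both directions, we see that a volume form on one model is a volume form on the other. So no divisor is contracted.

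iii) For surjectivity, apply i) to $\calY$ with another marking. An element of the kernel acts on $\Lambda$ by an isometry that is trivial on $\gamma$ and on $M$. This is an Eichler transvection by some $v\in M$. It preserves $P$, so $v\in\bZ\delta_0$. These transvections are exactly those induced by $\mu_k$ and the monodromy. After composing with an element of $\mu_k$, we may therefore assume that the action on $\Lambda$ is trivial. Then the map preserves the period, hence each fiber, and it is the identity by the Torelli theorem. We saw above that $\mu_k$ acts trivially on $L$.

iv) Every type belonging to $\delta$ occurs, by (B), (C) and i). If two models have central fibers of the same type, then they are isomorphic as oriented smoothings, by (B) and (C). Such an isomorphism is an element of $\tG$. The converse is clear.
\end{proof}

We obtain an exact sequence of $G_\delta$-modules
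$$0\to K\to L_\delta\to\delta^\perp\to0,$$
in which $G_\delta$ permutes the generators $\xi_1,\dots,\xi_n$ of $K$. Every model $\calX$ has a vector $w(\calX)\in L_\delta^*$, and every type belonging to $\delta$ has a well-defined $G_\delta$-orbit of such vectors. By (A) and Lemma \ref{lemmaproj}, projective models exist.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A complete invariant of projective Type III surfaces}\label{sectmain}

\begin{theorem}\label{mainthm}
Let $X$ and $X'$ be Type III surfaces belonging to $\delta$, and assume that the type of $X$ is projective. Then $X$ and $X'$ have the same type if and only if the classes of their double loci lie in the same $G_\delta$-orbit in $L_\delta^*$.

More precisely, if $A\in L_\delta$ is ample on a model $\calX_1$, then
\begin{equation}\label{eqstrict}
w(\calX)(A)>w(\calX_1)(A)\quad\text{for every model }\calX\ne\calX_1.
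\end{equation}
\end{theorem}

We will join $\calX$ to $\calX_1$ by elementary modifications, each of which lowers $w(A)$. Since $\calX$ need not be projective, we do this by hand, following the method of \cite{sb}.

\subsection{Descent to a projective model}\label{sectdescent}
Replacing $A$ by a multiple, we assume that it is very ample on $\calX_1$ over $\Delta$. Let $\calX$ be any model. By Prop. \ref{propmodels} ii), $A$ has the same sections on $\calX$ as on $\calX_1$, and the base locus of $|A|$ on $\calX$ lies in finitely many curves of the central fiber $X$. In particular,
\begin{equation}\label{eqeff}
A\text{ is effective on every component }V_i\text{ of }\tX.
\end{equation}

\begin{lemma}\label{lemmaneg}
An irreducible curve $C\subset X$ with $A\cdot C<0$ is a flopping curve. If there is no such curve, then $\calX=\calX_1$.
\end{lemma}
\begin{proof}
By (\ref{eqeff}), every curve of $\tX$ over $C$ has negative square. If $C$ is a double curve, (\ref{triple}) shows that it is smooth and that both squares are $-1$. Otherwise $C$ comes from an interior $(-1)$-curve or $(-2)$-curve. An interior $(-2)$-curve belongs to $L$, and $A$ is positive on it by Lemma \ref{lemmapos}. This proves the first claim.

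Suppose that $A$ is non-negative on all the curves of $X$. Take a common resolution, with maps $p$ to $\calX$ and $q$ to $\calX_1$ that are isomorphisms over $\Delta^*$. The divisor $F=p^*A-q^*A$ is exceptional for both maps. Moreover, $-F$ is $p$-nef and $F$ is $q$-nef. By the negativity lemma \cite[Lemma 3.39]{km}, $F=0$. Hence $|A|$ is free on $\calX$, and defines a bimeromorphic morphism $\calX\to\calX_1$. It pulls back a volume form to a volume form, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{propdescent}
Start from any model, and repeatedly flop a curve on which $A$ is negative. Whatever the choices, the process stops after finitely many steps, at $\calX_1$.
\end{proposition}
\begin{proof}
For an irreducible curve $B\subset X$, let $\mult_B|A|$ be the least multiplicity along $B$ of a member of $|A|$. The sum
$$\nu(\calX)=\sum_B\mult_B|A|$$
is a finite non-negative integer. Flopping $C$ does not change the terms with $B\neq C$.

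Let $Z\in|A|$ have multiplicity $a$ along $C$, and let its strict transform $Z^+$ have multiplicity $a^+$ along $C^+$. In the notation of the proof of Prop. \ref{propflop}, we have $p^*Z-aF=(p^+)^*Z^+-a^+F$. Intersecting with a fiber of $F\to C^+$ gives $a^+=a+A\cdot C$. Therefore $\nu(\calX^+)=\nu(\calX)+A\cdot C<\nu(\calX)$, and the process stops. By Lemma \ref{lemmaneg}, it stops at $\calX_1$.
\end{proof}

\subsection{Proof of Thm. \ref{mainthm}}
If $\calX\ne\calX_1$, the process of Prop. \ref{propdescent} has at least one step. By (\ref{eqjump}), each step strictly lowers $w(A)$. This proves (\ref{eqstrict}).

Surfaces of the same type have the same orbit, by Prop. \ref{propmodels} iv). Conversely, suppose that $X$ and $X'$ have the same orbit. Choose models $\calX_1$ and $\calX$ for their types. By Lemma \ref{lemmaproj}, $\calX_1$ is projective. After translating $\calX$ by an element of $\tG$, we have $w(\calX)=w(\calX_1)$. By (\ref{eqstrict}), $\calX=\calX_1$. \qed

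\subsection{The minus-one case}
If $X$ is in minus-one-form, then $2w=\bar h$ lies in $\delta^\perp$, where $G_\delta$ acts in the standard way. The invariant thus lives in $M$.

\begin{corollary}\label{corminus}
The $O(M)$-orbit of the pair $(\delta,\bar h)$ is a complete invariant of a type in minus-one-form. Equivalently, it is a complete invariant of an oriented triangulation of $S^2$ of non-negative combinatorial curvature.
\end{corollary}
\begin{proof}
Suppose that an isometry matches the pairs of two such surfaces. By the proof of Lemma \ref{lemmaproj}, $\bar h$ lies in the closure of the ample chamber, for each of them. Composing with reflections in $(-2)$-vectors orthogonal to $\delta$ and $\bar h$, we may assume that the isometry matches the chambers too. Now Thm. \ref{mainthm} applies. The types in minus-one-form correspond bijectively to the triangulations in question \cite[\S5.1]{laza}.
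\end{proof}

The point of the Eisenstein lattice in \cite[Thm. 6.1]{laza} determines the pair $(\delta,\bar h)$, so its completeness is a special case of Thm. \ref{mainthm}.

\begin{remark}
In general, (\ref{eqxi}) gives $w(\xi_i)=d_i-K_{V_i}^2$, where $d_i$ is the degree of the $i$-th vertex of $T$. These integers vanish in minus-one-form. Once they are fixed, $w$ ranges over a torsor under $(\delta^\perp)^*$. It is essential to take orbits under $G_\delta$, and not under all the isometries of the degenerate lattice $L_\delta$. Indeed, if $w(\xi)=1$ for some $\xi\in K$, then the isometries $x\mapsto x+f(\bar x)\xi$, for $f\in(\delta^\perp)^*$, are transitive on this torsor.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of elementary modifications}\label{sectcube}
Let $S$ be a set of pairwise disjoint flopping curves on a model $\calX$. They give orthogonal $(-1)$-vectors in $H$, so $|S|\le3n+12$. Their flops commute, and we get a model $\calX_{S'}$ for each subset $S'\subset S$. These models are distinct, because the indeterminacy locus of $\calX\dashrightarrow\calX_{S'}$ is the union of the curves in $S'$. We fill in a cube of dimension $|S|$ on them. Doing so for all $\calX$ and $S$ gives a cube complex $\calC_\delta$. Its vertices are the models, and its edges are the elementary modifications.

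\begin{theorem}\label{thmcube}
The cube complex $\calC_\delta$ is $\mathrm{CAT}(0)$. The group $G_\delta$ acts on it, and the orbits of vertices correspond bijectively to the types belonging to $\delta$, projective or not. Moreover:
\begin{itemize}
\item[i)] The shortest sequence of elementary modifications between two models is unique, up to exchanging consecutive flops of disjoint curves. Any other sequence reduces to it by such exchanges, and by cancelling a flop against its inverse.
\item[ii)] All the flops that cross a hyperplane of $\calC_\delta$ in a given direction have the same $m$ and the same class $c\in L_\delta^*$, and $c\ne0$. For any two models,
$$w(\calX')-w(\calX)=\sum mc,$$
where the sum is over the hyperplanes separating $\calX$ from $\calX'$.
\item[iii)] If $A$ is ample on $\calX_1$, the shortest sequences from a model to $\calX_1$ are exactly those in which every step lowers $w(A)$.
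\end{itemize}
\end{theorem}

\subsection{Descending curves are disjoint}
We keep $\calX_1$ and $A$ as in \S\ref{sectdescent}.

\begin{lemma}\label{lemmadisj}
Two distinct flopping curves $C,C'$ on a model, with $A\cdot(C+C')<0$, are disjoint.
\end{lemma}
\begin{proof}
Suppose that they meet at a point $p$. Assume first that they lie on a common local branch of $X$ at $p$. Then some $V_i$ contains $(-1)$-curves $E$ and $E'$ over $C$ and $C'$ that meet. The class $E+E'$ is nef, so $A\cdot(E+E')\ge0$ by (\ref{eqeff}). This is a contradiction.

Any two of the three double branches through a triple point lie on a common branch of $X$. Interior $(-1)$-curves do not pass through triple points, and at any other point a double curve lies on both branches of $X$. So only one case is left: $C$ and $C'$ come from interior $(-1)$-curves $E$ and $E'$, which meet $D_e^+$ and $D_e^-$ respectively, for some $e$. Then $E+E'\in L$ and $(E+E')^2\ge-2$. By Lemma \ref{lemmapos}, $A\cdot(E+E')>0$, which is again a contradiction.
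\end{proof}

\begin{lemma}\label{lemmanonzero}
We have $A\cdot C\ne0$ for every flopping curve $C$ on every model.
\end{lemma}
\begin{proof}
Suppose that $A\cdot C=0$, and run the process of Prop. \ref{propdescent}. By Lemma \ref{lemmadisj}, each curve that we flop is disjoint from $C$. So $C$ survives as a flopping curve of degree $0$ on $\calX_1$, where $A$ is ample. This is impossible.
\end{proof}

\subsection{Proof of Thm. \ref{thmcube}}
Seen from any of its vertices, a cube is given by a set of disjoint flopping curves. So the link of a vertex is the simplicial complex of all such sets, which is a flag complex. By Prop. \ref{propdescent}, $\calC_\delta$ is connected. By Gromov's criterion \cite[Ch. II.5]{bh}, it is $\mathrm{CAT}(0)$ provided that it is simply connected.

Give a vertex $\calX$ the height $w(\calX)(A)-w(\calX_1)(A)$. This is a non-negative integer by (\ref{eqstrict}). By (\ref{eqjump}) and Lemma \ref{lemmanonzero}, the two ends of an edge have different heights. Consider a non-constant edge loop, and a vertex on it of maximal height. Both edges of the loop at this vertex are flops of curves on which $A$ is negative. If the two curves coincide, we cancel the two edges. Otherwise they are disjoint, by Lemma \ref{lemmadisj}, and span a square. We push the loop across the square, which replaces the vertex by a lower one. In both cases the sum of the heights along the loop decreases. Hence every loop is contractible.

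Next we show that $\mu_k$ fixes every vertex. It acts regularly on $\calY$, and trivially on the corresponding $T$ and $H$. Suppose that this holds for a model $\calX$. A $(-1)$-curve is determined by its class, so $\mu_k$ preserves each flopping curve $C$. It also fixes the $m$ isolated points of $\tX$ over $C$. Hence it acts regularly on $\calX^+$, and trivially on $T^+$ and $H^+$. By connectedness, $\mu_k$ fixes all the models. Thus $G_\delta$ acts, and its orbits are given by Prop. \ref{propmodels} iv).

Statement i) holds in every $\mathrm{CAT}(0)$ cube complex. Furthermore, an edge path in such a complex is shortest if and only if it crosses no hyperplane twice, and it then crosses exactly the hyperplanes separating its ends \cite{sageev}. Opposite edges of a square flop the same curve, whose class and type are not affected by the flop of a disjoint curve. Together with (\ref{eqjump}) and Lemma \ref{lemmanonzero}, this gives ii).

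Successive crossings of a hyperplane have opposite classes. So a path on which $w(A)$ decreases crosses no hyperplane twice, and is shortest. Such a path from any model to $\calX_1$ exists by Prop. \ref{propdescent}. Every other shortest path crosses the same hyperplanes in the same directions, so $w(A)$ decreases on it too. This proves iii). \qed

\subsection{The Mori fan}
The nef cones of the projective models are the maximal cones of the Mori fan, and their union is the movable cone (see \cite{ghks,hl}). The vectors $w$ give an explicit $G_\delta$-invariant support function for this fan.

\begin{corollary}\label{cormori}
Let $x\in L_\delta\otimes\bR$ be nef on some projective model. Then $x$ is nef on a projective model $\calX$ if and only if $\calX$ minimizes $w(x)$ among all models. Thus the vectors $w(\calX)$ of the projective models are the vertices of their convex hull, and on the movable cone the normal fan of this hull is the Mori fan.
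\end{corollary}
\begin{proof}
Let $x$ be nef on the projective model $\calX_1$. Take a shortest sequence from a model $\calX$ to $\calX_1$. By Thm. \ref{thmcube} iii), every class that is ample on $\calX_1$ is negative on each flopped curve. By continuity, $x$ is non-positive on each of them. Hence $w(\calX)(x)\ge w(\calX_1)(x)$, which proves the ``only if'' part. If equality holds, then $x$ has degree $0$ on all the flopped curves. Such a flop preserves nefness, since the two pull-backs of $x$ to the blow-up agree. So $x$ is nef on $\calX$. The statement about vertices follows from (\ref{eqstrict}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-projective surfaces}\label{sectnonproj}

\subsection{Projectivity cannot be dropped}
\begin{theorem}\label{thmsharp}
For every $r\ge3$, there are $\lceil r/2\rceil$ pairwise distinct types with $t=2r+2$ triple points that have the same monodromy vector and the same class $w$. They remain distinct if orientations are ignored.
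\end{theorem}
\begin{proof}
Draw $r+1$ parallel circles $\ell_0,\dots,\ell_r$ on $S^2$, with one vertex $v_j$ on each $\ell_j$. Cut the annulus between $\ell_{j-1}$ and $\ell_j$ into two triangles, by two edges $e_j$ and $e_j'$ from $v_{j-1}$ to $v_j$. Make each of the two remaining discs a self-folded triangle, with an inner vertex of degree $1$. There are $2r+2$ triangles. The vertices $v_0$ and $v_r$ have degree $5$, and $v_1,\dots,v_{r-1}$ have degree $6$. At each vertex of degree $6$, the two ends of the loop are opposite. We choose the labels so that $e_j$ and $e_{j+1}$ are opposite at $v_j$.

Let $\calX$ be a model in minus-one-form with this dual complex. For $0<j<r$, the component corresponding to $v_j$ is the toric del Pezzo surface of degree $6$. Its boundary curves $B_1,\dots,B_6$, in cyclic order, satisfy
$$B_1-B_4=B_5-B_2=B_3-B_6.$$
Number them so that $B_1$ and $B_4$ lie over the loop. Every $x\in L$ has the same degree on these two curves, hence on any two opposite boundary curves. Therefore
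$$[D_{e_1}]=\dots=[D_{e_r}]\quad\text{in }L^*.$$
Each $D_{e_j}$ is a flopping curve. Let $\calX^{(j)}$ be its flop. By (\ref{eqjump}), all the $\calX^{(j)}$ have the same class $w$.

The flop flips the edge $e_j$ inside its annulus, so the dual complex still has the chain of loops $\ell_0,\dots,\ell_r$. On each of the two components involved, it contracts one boundary curve and blows up one corner. As a result, the two boundary curves over $\ell_{j-1}$ acquire the squares $0$ and $-2$, and so do those over $\ell_j$. The curves over the other loops keep the square $-1$. So the type of the central fiber of $\calX^{(j)}$ determines $j$, up to the reversal $j\mapsto r+1-j$ of the chain.
\end{proof}

By Thm. \ref{mainthm}, none of these surfaces is projective. The same example defeats every invariant whose change under a flop depends only on $m$ and on the class of the flopped curve. This includes the triple intersection numbers $\xi_i\cdot x\cdot y$.

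\subsection{A complete invariant in general}
Without projectivity, we have to keep the decomposition of $h$ into boundary curves, and the decomposition of $H$ into the $H_i$. For components whose boundary is negative definite, lattice data of this kind do not by themselves suffice for the Torelli theorem (see \cite[Rem. 1.10]{ghk}). The group $G_\delta$ supplies what is missing.

\begin{theorem}\label{thmall}
Let $\calX$ and $\calX'$ be any two models. Their central fibers have the same type if and only if there are an orientation-preserving isomorphism $T\to T'$ and an isometry $\phi:H\to H'$ such that:
\begin{itemize}
\item[i)] $\phi$ takes each summand $H_i$, and each class $D_e^\pm$, to the corresponding one;
\item[ii)] the automorphism of $L_\delta$ induced by $\phi$ comes from $G_\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
The conditions are necessary by Prop. \ref{propmodels}. For the converse, we translate $\calX'$ so that $\phi$ is the identity on $L_\delta$. Let $(V,D)$ and $(V',D')$ be corresponding components. We show that $\phi$ identifies their nef cones.

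\smallskip
\emph{Step 1: if $R\subset V$ is an interior $(-2)$-curve, then $\phi(R)$ is effective.} By Lemma \ref{lemmapos}, $\bar R$ is effective on the very general fiber. So there is an effective divisor on $\calX'$, containing no component of $X'$, of class $\phi(R)+\xi$ with $\xi\in K$. Then $\xi$ is effective on all the components other than $V'$. By Lemma \ref{lemmamax}, $-\xi$ is effective on $V'$. Hence so is $\phi(R)$. The same argument applies to $\phi^{-1}$.

\smallskip
\emph{Step 2: there is a non-zero nef class $N$ on $V$, positive on all interior $(-1)$-curves, such that $\phi(N)$ is nef.} If $D$ is not negative definite, the Perron--Frobenius theorem gives a combination $N$ of all the boundary curves, with positive coefficients, that is non-negative on each of them. This class works.

Suppose that $D$ is negative definite. Adding a positive combination of boundary curves to an ample class and taking a multiple, we get an effective, nef and big integral class $N$. It has degree $0$ on the boundary curves and positive degree on all other curves. Extended by zero, $N$ belongs to $L$. By Lemma \ref{lemmapos} and Riemann--Roch on the smooth fibers, the sections of $N$ on $\calX$ restrict to a subspace of $H^0(X,N)$ of dimension at least $\frac12N^2+2$.

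Let $X^\circ$ be the union of the image of $D$ and of the other components. It is connected, and $N$ is numerically trivial on it. So a section of $N$ vanishes on $X^\circ$ either identically or nowhere. The sections of the first kind inject into $H^0(V,K_V+N)$, which has dimension $\frac12N^2+1$ by Kawamata--Viehweg vanishing. Hence $N$ is the class of an effective divisor $Z$ on $\calX$ that contains no component of $X$.

The strict transform $Z'$ on $\calX'$ contains no component of $X'$, and has class $\phi(N)$. It is numerically trivial on the components other than $V'$, hence disjoint from them. So $Z'|_{V'}$ misses at least one curve of the cycle $D'$. It has degree $0$ on all of them, so going around the cycle we see that it misses $D'$. A curve on which $\phi(N)$ is negative must therefore be an interior $(-2)$-curve $R'$. But $\phi(N)\cdot R'=N\cdot\phi^{-1}(R')\ge0$ by Step 1. Thus $\phi(N)$ is nef.

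\smallskip
\emph{Step 3.} By Step 2, $\phi$ matches the positive cones of $V$ and $V'$. Let $E\subset V$ be an interior $(-1)$-curve. Then $\chi(\phi(E))=1$ and $(K_{V'}-\phi(E))\cdot\phi(N)<0$, so $\phi(E)$ is effective by Riemann--Roch. Together with Step 1 and i), this shows that $\phi$ takes every curve of negative square to an effective class. By symmetry, $\phi$ identifies the closed cones of curves, and hence the nef cones.

The components of a split surface have trivial period points. By the Torelli theorem \cite[Thm. 1.8]{ghk}, the pairs $(V,D)$ and $(V',D')$ are isomorphic, compatibly with their boundary curves and orientations. So $X$ and $X'$ are glued from the same pairs, along the same oriented triangulation. The two gluings differ by an element of $\bC^*$ for each double curve, so they are connected by a locally trivial deformation.
\end{proof}

\end{document}
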